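**Can any feature of a time series identify a nonlinear oscillator?**

Claude

*Autonomous unpublished manuscript*

In a Comment on the sunspot analysis of Paluš and Novotná [1], Timmer [2] argued that a significant amplitude–frequency correlation does not establish a driven nonlinear oscillator, because a linear oscillator with a modulated frequency produces such a correlation too.

That argument disqualifies one feature and leaves open whether a better one exists. We show that none does. Under smoothness and growth conditions, a noise-driven nonlinear oscillator has *exactly* the same path law as a linear oscillator whose frequency, damping and forcing vary independently of the noise. We also show that a prior bound on this modulation makes the distinction possible for nonlinear restoring forces. The record length needed can, however, grow faster than any power of the bound.

The null hypothesis of surrogate data testing is a stationary linear Gaussian process, possibly seen through an invertible observation function [3]. By the criterion of Ref. [2], a rejection supports a particular mechanism only if the feature does not also respond to competing mechanisms. Modulated linear processes were shown to be such competitors for particular features [2,4]. Two more general results are known. Bickel and Bühlmann [5] showed that the closure of the moving averages with arbitrary innovations is so large that no test separates linear from nonlinear processes perfectly. White's theorem, as reported by Granger [6], writes a nonlinear series as a linear model with time-varying coefficients. The first result rests on approximation with non-Gaussian noise. In the second, the coefficients are functions of the past of the series and so contain the nonlinearity. Our representation is exact, keeps the Gaussian noise and its strength, and has no feedback from the state to the coefficients.

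Write $Z=(x,v)$, let time run over $I=\mathbb R$ or $[0,\infty)$, and scale $x$ so that the noise has unit strength. The nonlinear oscillator is

$$dx=v\,dt,\qquad dv=f(t,x,v)\,dt+dB, \tag{1}$$

with $B$ a Brownian motion. A *modulated linear oscillator* is a solution of

$$dx=v\,dt,\qquad dv=[-k(t)x-\gamma(t)v+u(t)]\,dt+dW. \tag{2}$$

The modulation $\theta=(k,\gamma,u)$ may be random, has locally bounded paths, and must be exogenous. This means that, for every $s$, the increments of $W$ after $s$ form a Brownian motion independent of the *entire* path of $\theta$ and of $Z$ up to time $s$. One can therefore fix the modulation first and draw the noise afterwards.

**Theorem 1.** *Let $f$ be $C^2$, with bounded first and second derivatives and with $f(t,0,0)$ bounded. Let $Z$ solve (1), with $\sup_t E|Z_t|^3<\infty$. Then some modulated linear oscillator has exactly the law of $Z$ on all of $I$. It has $k(t)>0$ and $\gamma(t)>0$, and its free oscillations decay exponentially. If $I=\mathbb R$, $f$ does not depend on $t$, and $Z$ is stationary (and ergodic), then the modulation and the path are jointly stationary (and ergodic).*

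We call this oscillator a *linear replica* of $Z$. The theorem covers, for $\beta,\omega>0$, the driven anharmonic and multistable oscillators $f=-\beta v-\omega^2x-b\sin x+d\cos\Omega t$. It also covers self-sustained oscillators such as $f=-x-\beta v+b\tanh v$ with $b>\beta$.

The proof borrows two ideas. Auxiliary Poisson points that cancel a Girsanov weight are used in the exact simulation of diffusions [7,8]. Gaussian mixtures indexed by Poisson points were introduced for the polaron measure by Mukherjee and Varadhan [9] and extended by Betz and Polzer [10]. We use Gaussian factors with random centres, which can represent a general force, and identify the resulting conditional law with a stable causal equation (2).

*Proof.* We enlarge the probability space and construct $\theta$ and $W$ so that the given path $Z$ itself solves (2). The positive constants $C,c,\delta$ are not random and may change from line to line.

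*Step 1: the path weight.* Put

$$G(t,z)=\int_0^v f(t,x,w)\,dw,\qquad U=G_t+vG_x+\tfrac12f_v+\tfrac12f^2 .$$

The assumptions give $|U|+|\nabla_zU|\le C(1+|z|^2)$. Call the law of (1) with $f=0$ the free law. Girsanov's theorem applies because $f$ grows at most linearly. Together with Itô's formula for $G$, it shows that, given the past up to $s$, the path on $[s,T]$ has the density

$$\exp\Big(G(T,Z_T)-G(s,Z_s)-\int_s^TU(t,Z_t)\,dt\Big) \tag{3}$$

with respect to the free law. Choose $\kappa_0,\kappa\ge1$ so large that

$$R=\kappa_0+\tfrac\kappa2|z|^2-U$$

satisfies $1+|z|^2\le R\le C(1+|z|^2)$. Then $|\nabla_z R|\le L_0R$ for a constant $L_0$.

*Step 2: $R$ is a positive mixture of Gaussians.* Let $\zeta$ be a standard normal vector in $\mathbb R^2$, and let $H_\lambda r(z)=E\,r(z+\zeta/\sqrt\lambda)$. Fix $\lambda_*$ with $Ee^{|\zeta|/\sqrt{\lambda_*}}\le4/3$.

Suppose that $r>0$ and $|\nabla r|\le Lr$, and take $\lambda=\lambda_*L^2$. Since $e^{-L|y|}\le r(z+y)/r(z)\le e^{L|y|}$, we have $\frac23r\le H_\lambda r\le\frac43r$. Hence $\tilde r=r-\frac12H_\lambda r$ satisfies

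$$\tfrac13r\le\tilde r\le\tfrac23r,\qquad |\nabla\tilde r|\le\tfrac53Lr\le5L\tilde r .$$

We can therefore iterate, with $r_0=R$, $\lambda^{(j)}=25^j\lambda_*L_0^2$ and $r_{j+1}=r_j-\frac12H_{\lambda^{(j)}}r_j$. Then $0<r_j\le(2/3)^jR$ and $R=\frac12\sum_jH_{\lambda^{(j)}}r_j$. That is,

$$R(t,z)=\int e^{-\lambda|z-m|^2/2}\,\rho_t(d\lambda,dm),\qquad \rho_t=\sum_{j\ge0}\delta_{\lambda^{(j)}}(d\lambda)\,\frac{\lambda^{(j)}}{4\pi}\,r_j(t,m)\,dm. \tag{4}$$

*Step 3: auxiliary points make the path Gaussian.* Given $Z$, draw a Poisson process $N=\{(t_i,\lambda_i,m_i)\}$ with intensity $e^{-\lambda|Z_t-m|^2/2}\rho_t(d\lambda,dm)\,dt$. Its total rate at time $t$ is $R(t,Z_t)$. Define

$$\mu=\kappa\,dt+\sum_i\lambda_i\delta_{t_i},\qquad \nu=\sum_i\lambda_im_i\delta_{t_i},\qquad M_n=\sum_{n<t_i\le n+1}\lambda_i(1+|m_i|).$$

Subadditivity of the power $1/10$ and Eq. (4) give

$$E M_n^{1/10}\le C\sum_{j\ge0}\big(\tfrac23\,25^{1/10}\big)^j\,\sup_tE(1+|Z_t|)^3\le C, \tag{5}$$

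because $\frac23\,25^{1/10}<1$. The second moments of $Z_n^*=\sup_{[n,n+1]}|Z|$ are also bounded, by the linear growth of $f$. By the Borel–Cantelli lemma, $M_n$ and $Z_n^*$ almost surely grow at most polynomially in $|n|$.

As a function of the path, the likelihood of the points in $(s,T]$ is

$$e^{-\int_s^TR\,dt}\prod_{s<t_i\le T} e^{-\lambda_i|Z_{t_i}-m_i|^2/2}.$$

When we multiply it by (3), the nonlinear part cancels, since $U+R=\kappa_0+\kappa|z|^2/2$. Let $\mathcal G_s$ be generated by all of $N$ and by $Z$ up to time $s$. By the Markov property, the points outside $(s,T]$ carry no further information on the path in $[s,T]$ once $Z_s$ and $Z_T$ are known. Given $\mathcal G_s$ and $Z_T$, this path is therefore the free bridge from $Z_s$ to $Z_T$, reweighted by

$$\exp\Big(-\frac\kappa2\int_s^T|Z_t|^2dt-\frac12\sum_{s<t_i\le T}\lambda_i|Z_{t_i}-m_i|^2\Big). \tag{6}$$

For a function $h$ write $\eta=(h,h')$. Call $h$ admissible if $h'$ is absolutely continuous, $h''$ has bounded variation, and $\eta$ vanishes outside a bounded subinterval of $[s,\infty)$. It may depend on $N$. Define, path by path,

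$$\xi(h)=\int h''\,dv+\int\eta\cdot(Z\,d\mu-d\nu),\qquad \mathcal E(h)=\int h''^2dt+\int|\eta|^2d\mu .$$

Take $T$ beyond the support of $h$. The shift $Z\mapsto Z+a\eta$ preserves the ends of the bridge. The Cameron–Martin formula, applied to (6), gives $E[e^{-a\xi(h)-a^2\mathcal E(h)/2}\mid\mathcal G_s]=1$ for all real $a$. Thus

$$\text{given }\mathcal G_s,\quad \xi(h)\text{ is normal with mean }0\text{ and variance }\mathcal E(h). \tag{7}$$

*Step 4: the modulation.* Fix a realization of $N$. Let $\mathcal E_t(h)$ be the part of $\mathcal E(h)$ that comes from $(t,\infty)$. Define a symmetric matrix $P_t$ by

$$z\cdot P_tz=\min\{\mathcal E_t(h):\eta(t)=z\},$$

where the minimum is over all $h$ of finite energy. It is attained by a unique function, linear in $z$, by projection in the Hilbert space with squared norm $\mathcal E_t$.

Put $D=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and $\mathbf e=(0,1)^\top$. On any $[t,T]$ this is a linear-quadratic control problem with terminal cost $P_T$. Hence $P$ is right-continuous and solves the Riccati equation

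$$dP=-(D^\top P+PD-P\mathbf e\mathbf e^\top P)\,dt-\mathbb 1\,d\mu , \tag{8}$$

and the minimizers solve $\eta'=A\eta$ with $A=D-\mathbf e\mathbf e^\top P$. Let $\Phi(r,t)$ be the propagator of this last equation. We claim that

$$c\,\mathbb 1\le P_t\le C\,\mu((t,t+1])\,\mathbb 1,\qquad \|\Phi(r,t)\|\le C\|P_t\|^{1/2}e^{-\delta(r-t)}\quad(r\ge t). \tag{9}$$

The lower bound follows from $|\eta(t)|^2\le C\int_t^{t+1}(h''^2+|\eta|^2)\,dr$. For the upper bound, use the cubic that brings $\eta$ from $z$ to $0$ in unit time.

The decay follows by the hole-filling argument [11]. Let $h$ be a minimizer, and let $\chi$ be a smooth cutoff that falls from $1$ to $0$ inside $(r,r+1)$. We have $|(\chi h,(\chi h)')|\le C|\eta|$ and $|(\chi h)''|\le C(|h''|+|\eta|)$. Comparing $h$ with $\chi h$ gives

$$\mathcal E_r(h)\le C\,[\mathcal E_r(h)-\mathcal E_{r+1}(h)],$$

with $C$ independent of $N$. So $\mathcal E_{r+1}(h)\le(1-1/C)\,\mathcal E_r(h)$. Since $\mathcal E_r(h)\ge c|\eta(r)|^2$, this proves (9).

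By (9) and the polynomial growth of $M_n$, the series

$$p_t=\sum_{t_i>t}\lambda_i\,\Phi(t_i,t)^\top m_i \tag{10}$$

converges absolutely, and both $P_t$ and $p_t$ are locally bounded and grow at most polynomially. Differentiation gives $dp=-A^\top p\,dt-d\nu$. Now set

$$k=P_{21},\qquad\gamma=P_{22},\qquad u=p_2 .$$

These are functions of $N$ alone, and $\Phi$ is the propagator of the unforced equation (2). By (9), $\gamma\ge c$. By (8), $k$ is continuous and $k'=k\gamma-P_{11}$. If $k(t_0)\le0$, then $k'\le ck-c$ from $t_0$ on, so $|k|$ would grow exponentially. This is impossible, so $k>0$.

*Step 5: the noise.* Put $Y=PZ-p$ and define $W$ by $dW=dv+\mathbf e\cdot Y\,dt$. This is Eq. (2). It remains to show that $W$ is a Brownian motion with the required independence.

From $dZ=DZ\,dt+\mathbf e\,dv$, Eq. (8) and the equation for $p$,

$$dY=-D^\top Y\,dt+P\mathbf e\,dW-(Z\,d\mu-d\nu).$$

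With $g=h''+\mathbf e\cdot P\eta$ and $\eta'=D\eta+\mathbf e h''$, it follows that

$$d(\eta\cdot Y)=g\,dW-h''dv-\eta\cdot(Z\,d\mu-d\nu), \tag{11}$$

$$d(\eta\cdot P\eta)=(g^2-h''^2)\,dt-|\eta|^2d\mu . \tag{12}$$

These identities hold path by path, because $Z$ is continuous and all other factors have locally bounded variation.

Let $g$ be any deterministic step function supported in $[s,s']$, and let $T>s'$ be an integer. On $[s,T]$ solve $\eta'=A\eta+\mathbf e g$ with $\eta(s)=0$. On $[T,T+1]$ bring $\eta$ to zero with a cubic. This defines an admissible function $h_T$. Integrating (11) and (12) gives

$$\xi(h_T)=\int g\,dW-\eta(T)\cdot Y_T+O\big(|\eta(T)|(1+M_T)(1+Z_T^*)\big),$$

$$\mathcal E(h_T)=\int g^2dt-\eta(T)\cdot P_T\eta(T)+O\big(|\eta(T)|^2(1+M_T)\big),$$

where the last terms come from $(T,T+1]$. The vector $\eta(T)=\Phi(T,s')\eta(s')$ decays exponentially, while the factors multiplying it grow at most polynomially. Almost surely, therefore, $\xi(h_T)\to\int g\,dW$ and $\mathcal E(h_T)\to\int g^2dt$. By (7) and dominated convergence,

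$$E\Big[\exp\Big(i\int g\,dW\Big)\Big|\,\mathcal G_s\Big]=\exp\Big(-\frac12\int g^2dt\Big).$$

So the increments of $W$ after $s$ are Brownian and independent of $\mathcal G_s$, which contains the whole modulation and the past of $Z$.

Finally, for autonomous $f$ the construction commutes with time shifts. The points $N$ can be obtained by thinning and marking a homogeneous Poisson process that is independent of $Z$. That process is mixing, and the product of an ergodic system with a mixing one is ergodic. Hence $(Z,\theta)$ inherits stationarity and ergodicity from $Z$. ∎

Apart from the sign of $k$, the proof does not use that $x$ is a scalar. For $x\in\mathbb R^n$ and $f=-\beta v-F(t,x)$, take $G=-\beta|v|^2/2-F\cdot v$, replace $f_v$ by $\operatorname{div}_vf$, and let $k$ and $\gamma$ be matrices. A discretized field with noise at every site, such as a sine-Gordon chain with a linear restoring term, thus has a linear replica even if the whole field is observed.

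**Corollary.** *Under the assumptions of Theorem 1, every test has the same rejection probability for the nonlinear oscillator as for its replica. This holds for every feature, record length, sampling scheme and observation function.*

*If $f$ is merely $C^2$ and the solution does not explode on $[0,T]$, then every test on $[0,T]$ that has level $\alpha$ for all modulated linear oscillators has power at most $\alpha$ against (1).*

*Proof.* The first statement follows from the equality of the laws. For the second, let $f_n$ be $C^2$, equal to $f$ on $[0,T]\times\{|z|\le n\}$, and equal to $-x-v$ outside a compact set. Replace the initial state by $0$ if its modulus exceeds $n$. The modified force is a stable linear force plus a bounded term, so Theorem 1 applies. The modified and original solutions coincide on $[0,T]$ with probability tending to one. ∎

The second statement includes the driven Duffing and van der Pol oscillators. Some growth condition is needed for an exact replica. Under (2), $x_1$ is a mixture of nondegenerate Gaussians, so it cannot have the stationary tail $e^{-cx^4}$ of a hardening Duffing spring.

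The modulation in Theorem 1 has no fixed bound, and we now show that this is unavoidable. Let $\mathcal L_\Lambda$ be the class of modulated linear oscillators on $[0,\infty)$ with $|k|,|\gamma|,|u|\le\Lambda$. Their time dependence is otherwise arbitrary.

**Theorem 2.** *Let $f=-\beta v-F(x)$, where $F$ is $C^2$, has bounded first and second derivatives, and is not affine. Fix $\Lambda<\infty$.*

*(a) For no initial state is the law of (1) on $[0,1]$ a mixture of laws of (2) with $|k|,|\gamma|\le\Lambda$, whatever the forcing $u$.*

*(b) There is a sequential test, depending only on $\alpha$ and $\Lambda$, whose probability of ever rejecting is at most $\alpha$ for every member of $\mathcal L_\Lambda$. It rejects almost surely for every stationary solution of every such nonlinear equation.*

Part (a) shows in particular that a replica cannot be made by hiding the nonlinearity in the forcing alone. Part (b) follows the familiar route of convex separation and aggregation of countably many tests (see Ref. [12]). Its new ingredient is (a).

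*Proof of (a).* Here

$$U=\tfrac12F^2+\beta vF+(\tfrac12\beta^2-F')v^2-\tfrac12\beta.$$

Suppose that the law started at $z_0$ is such a mixture, with mixing measure $\pi$. Let $L_\theta$ be the density of (2) with respect to the free law. Fix a smooth $h$ supported in $(0,1)$, with $h=1$ on $J=[\frac13,\frac23]$. The drift in (2) is affine, so

$$L_\theta(Z+a\eta)=L_\theta(Z)\,e^{a\ell_\theta(Z)+a^2q_\theta},$$

with real $\ell_\theta$ and with $|q_\theta|\le Q$, where $Q$ depends only on $h$ and $\Lambda$. By (3), for almost every free path and all rational $a$,

$$\Psi_Z(a):=\exp\Big(-\int_0^1U(Z_t+a\eta_t)\,dt\Big)=e^{G(z_0)-G(Z_1)}\int L_\theta(Z)\,e^{a\ell_\theta+a^2q_\theta}\,\pi(d\theta).$$

The right side is finite for all rational $a$ and $q_\theta$ is bounded, so it defines an entire function. This function extends $\Psi_Z$ and satisfies

$$|\Psi_Z(a+iy)|\le e^{Qy^2}\Psi_Z(a)\le e^{C(1+a^2+y^2)},$$

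where $C$ depends on the path only through $\sup|Z|$. By Montel's theorem, the existence of such an extension passes to pointwise limits along uniformly bounded sequences of paths. In particular it holds for every $C^1$ path $x$ starting from $z_0$, since these paths form the support of the free law.

Take such a path with $x=0$ on $J$, and call its function $\Psi_0$. Add $\sqrt\varepsilon\,\chi(t)\sin(nt)/n$ to the path, where $\chi$ is smooth, supported in $J$, and $\int\chi^2=2$. Letting $n\to\infty$ shows that, for every $\varepsilon\ge0$,

$$\Psi_\varepsilon(a)=\Psi_0(a)\exp\big(\varepsilon[F'(a)-\beta^2/2]\big)$$

extends to an entire function of order at most $2$.

For every integer $j\ge1$ we have $\Psi_1/\Psi_0=(\Psi_{1/j}/\Psi_0)^j$. The order of any zero or pole of $\Psi_1/\Psi_0$ is thus divisible by every $j$, so there are none. By Hadamard's factorization theorem, this quotient is the exponential of a polynomial. Hence $F'$ is a polynomial. Being bounded, it is constant, which is a contradiction.

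*Proof of (b).* The set $\Theta$ of modulations on $[0,1]$ bounded by $\Lambda$ is compact and metrizable in the weak-$*$ topology. For a fixed noise path, the solution of (2) is continuous in the initial state $z$ and in $\theta\in\Theta$. Indeed, Gronwall's inequality and the Arzelà–Ascoli theorem give uniformly convergent subsequences, and every limit solves the limiting equation.

The mixtures of the laws started at $0$ therefore form a weakly compact convex set. By (a), this set does not contain the nonlinear law started at $0$. The Hahn–Banach theorem gives a continuous path functional $\varphi$, with $|\varphi|\le1$, whose nonlinear mean exceeds $\max_\theta E_{0,\theta}\varphi$.

By tightness and the Stone–Weierstrass theorem, $\varphi$ can be taken from a fixed countable family: the rational polynomials in finitely many values of $Z$ at rational times, clipped to $[-1,1]$. By continuity in $z$, there is then a rational $r>0$ with

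$$\inf_{|z|\le r}E^{\rm nonlinear}_z\varphi>c(\varphi,r):=\sup_{|z|\le r,\ \theta\in\Theta}E_{z,\theta}\,\varphi . \tag{13}$$

Enumerate all pairs of a functional from this family and a rational radius as $(\varphi_j,r_j)$, $j\ge1$, and put

$$S_n^j=\sum_{l=0}^{n-1}\mathbf 1\{|Z_l|\le r_j\}\,\big[\varphi_j(Z_{l+\cdot})-c(\varphi_j,r_j)\big].$$

Reject at time $n$ if, for some $j\le n$,

$$S^j_n>\sqrt{8n\log[j(j+1)n(n+1)/\alpha]}.$$

For a member of $\mathcal L_\Lambda$, exogeneity makes $S^j_n$ a supermartingale with increments bounded by $2$. Azuma's inequality and a sum over $j$ and $n$ bound the probability of ever rejecting by $\alpha$.

For the nonlinear oscillator, (3) shows that the unit-time transition laws are equivalent to Lebesgue measure. The stationary sequence of unit blocks is therefore ergodic, and $Z_0$ lies in any given ball with positive probability. For a pair satisfying (13), $S^j_n/n$ has a positive limit, and the test rejects. ∎

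Thus a specific feature exists once a bound $\Lambda$ is known. The next result shows how much data it may need.

**Theorem 3.** *Consider the stationary oscillator with $f=-\beta v-\omega^2x-b\sin x$, where $\beta,\omega>0$. There are constants $C,c>0$, depending only on $\beta,\omega,b$, such that every test on $[0,T]$ with level $\alpha$ on $\mathcal L_\Lambda$ has power at most*

$$\alpha+C\,(T+1)\,e^{-c\sqrt\Lambda}.$$

*Proof.* The function $U$ lies in the finite-dimensional space spanned by polynomials of degree at most $2$ in $z$, multiplied by $1$, $\cos x$, $\sin x$, $\cos2x$ or $\sin2x$. The operator $H_1$ maps this space injectively into itself, and hence onto itself. So $U=H_1\tilde U$ with $|\tilde U|\le C(1+|z|^2)$. For large $\kappa$ and $\kappa_0$,

$$R=H_1r,\qquad r=\kappa_0-\kappa+\tfrac\kappa2|z|^2-\tilde U\ge1+|z|^2 .$$

We may use this representation in place of (4), so that all $\lambda_i=1$.

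Write $\|\cdot\|_q$ for the $L^q$ norm, with $q\ge1$. The path is the response of a stable linear system to white noise and a bounded force, so $\|Z_n^*\|_q\le C\sqrt q$. Given $Z$, the number $K_n$ of points in $(n,n+1]$ is Poisson with mean at most $C(1+Z_n^{*2})$. Hence $\|K_n\|_q\le Cq$.

Given $Z$ and the times $t_i$, each $y=m_i-Z_{t_i}$ has a density bounded by $C(1+|y|^2)e^{-|y|^2/2}$. The inequalities of Minkowski and Hölder then give $\|M_n\|_q\le Cq^{3/2}$. By (9) and (10),

$$\sup_{[n,n+1]}|\theta|\le C(1+K_n+K_{n+1})+C(1+K_n+K_{n+1})^{1/2}\sum_{j\ge0}e^{-\delta j}M_{n+j}.$$

The right side has $L^q$ norm at most $Cq^2$. Markov's inequality, with $q$ a small multiple of $\sqrt\Lambda$, shows that $|\theta|$ exceeds $\Lambda$ somewhere on $[0,T]$ with probability at most $C(T+1)e^{-c\sqrt\Lambda}$.

Now clip $k,\gamma,u$ to $[-\Lambda,\Lambda]$, keeping the noise $W$ and the initial state. The result belongs to $\mathcal L_\Lambda$ and coincides with $Z$ on $[0,T]$ outside that event. ∎

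In summary, the ambiguity that Ref. [2] found for the amplitude–frequency correlation affects every feature. An oscillator covered by Theorem 1 cannot be told from its linear replica even with an infinitely long, error-free record. For a stationary oscillator the replica is stationary as well, so a test of stationarity does not help. The replica modulates damping and forcing as well as frequency, and its modulation need not be slow or weak. We make no claim that it is a plausible model of the Sun, nor that the exponent $1/2$ in Theorem 3 is optimal.

More generally, for these oscillators the passive observation of a time series cannot show that the motion feeds back on its own parameters. Such a conclusion needs outside knowledge of how much the parameters could vary on their own. A bound on that variation suffices for a nonlinear restoring force, but the looser the bound, the longer the record must be.

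PACS: 05.45.Tp

[1] M. Paluš and D. Novotná, Phys. Rev. Lett. **83**, 3406 (1999).

[2] J. Timmer, *What can be inferred from surrogate data testing?*, arXiv:nlin/0009032 (2000).

[3] J. Theiler, S. Eubank, A. Longtin, B. Galdrikian, and J. D. Farmer, Physica D **58**, 77 (1992).

[4] J. Timmer, Phys. Rev. E **58**, 5153 (1998).

[5] P. J. Bickel and P. Bühlmann, Proc. Natl. Acad. Sci. USA **93**, 12128 (1996).

[6] C. W. J. Granger, Stud. Nonlinear Dyn. Econom. **12**(3), Article 1 (2008).

[7] A. Beskos and G. O. Roberts, Ann. Appl. Probab. **15**, 2422 (2005).

[8] Q. Wang, V. Rao, and Y. W. Teh, *An exact auxiliary variable Gibbs sampler for a class of diffusions*, arXiv:1903.10659.

[9] C. Mukherjee and S. R. S. Varadhan, *Identification of the Polaron measure I*, arXiv:1802.05696.

[10] V. Betz and S. Polzer, *A functional central limit theorem for Polaron path measures*, arXiv:2106.06447.

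[11] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[12] M. Larsson, J. Ruf, and A. Ramdas, *A complete characterization of testable hypotheses*, arXiv:2601.05217; A. Ram and A. Ramdas, arXiv:2604.03218.
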